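\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{On rigid plane curves and the binomial series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kulikov and Shustin on strictly
rigid plane curves of every genus: their curves are $x+y=2P_n(xy)$, where
$P_n$ is a Taylor polynomial of the square root. Two other series of their
examples also receive short proofs.
\end{abstract}

\section*{Introduction}

\subsection{Background and motivation}
All curves in this note are complex. A plane curve is strictly rigid if its
degree and the topological types of its singular points determine it up to
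projective equivalence. Many rational curves have this property, for
instance the tricuspidal curves of Flenner and Zaidenberg \cite{FZ}.
Kulikov and Shustin showed that it occurs in every genus
\cite[Theorem~5]{KS}. We regard this as the main theorem of their paper,
and our aim is to simplify its proof. All references to \cite{KS} are to
the arXiv text.

The curves in question have two cusps and a point of type $A_n$. The proof
in \cite{KS}, which is the only one known to us, begins with a normal form
imposed by the cusps and leaves the position of the third point unknown.
The condition at that point is translated into a divisibility property of a
discriminant. After a quadratic substitution this becomes a system of
equations for the coefficients, whose unique solvability is checked by
comparing two integrals. Further singular points are then excluded by the
Hurwitz formula on an auxiliary curve.

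We keep the normal form, but use the two remaining scalings to put the third
point at $(1,1)$. The curve then reads $x+y=2P(xy)$, and the identity
$$x+y=(\sqrt x-\sqrt y)^2+2\sqrt{xy}$$
shows that the condition at $(1,1)$ is just the definition of a Taylor
polynomial of $\sqrt s$. So there is no system to solve. The differential
equation $f=2sf'$ of the square root excludes further singular points.

Truncated square roots have been used for plane curves before. The closest
instance is \cite[Proposition~3.9]{FZ}, where tricuspidal rational curves
are expressed through Taylor polynomials of $s^{a-1/2}$ at $s=1$. See also
\cite[Section~5]{SST}, where a method of Degtyarev is applied to curves of
degree $d$ with a point of multiplicity $d-2$.

\subsection{Definitions and main results}

\subsubsection{Rigid families}
Our terminology is that of \cite{KS}. A singularity type is a topological
equivalence class of reduced singular curve germs. For a formal sum
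${\bf S}$ of types, the {\bf equisingular family} $V(d;g;{\bf S})$ consists
of the reduced irreducible plane curves of degree $d$ and geometric genus
$g$ whose singular points are exactly those listed in ${\bf S}$. To specify
a family of reducible curves, one numbers the components and prescribes
their degrees and genera, the types of all singular points, and the set of
components through each of these points.

\begin{df}
An equisingular family is {\bf $k$-rigid} if it consists of exactly $k$
orbits of $\Aut(\PP^2)$, and {\bf strictly rigid} if it is a single orbit.
\end{df}

\subsubsection{Main results}
We give new proofs of the following results of \cite{KS}:
\begin{itemize}
\item Theorem \ref{genus} is the theorem on strictly rigid curves of
arbitrary genus \cite[Theorem~5]{KS}, together with an explicit equation;
\item Theorem \ref{rational} covers the two series of strictly rigid curves
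with rational components from \cite[Theorems 2 and~3]{KS};
\item Theorem \ref{many} is the existence of $k$-rigid families with $k$
irreducible components \cite[Theorem~9]{KS}.
\end{itemize}
The three proofs are independent of each other and use no result of
\cite{KS}. The list of rigid curves of degree $\le4$ and the remaining
examples of that paper are not treated here.

We write $T_{m,l}$ for the type of the germ $v^m=u^l$, and
$A_r=T_{2,r+1}$. Points of type $T_{m,m}$ are called {\it ordinary}
(they are called simple in \cite{KS}). Besides B\'ezout's theorem and the
genus formula, we use only the following textbook facts on curve germs (see
\cite{Wa}).
\begin{itemize}
\item[(a)] The type of a germ determines, and is determined by, the Puiseux
characteristics of its branches and their pairwise intersection numbers.
\item[(b)] Let $m<l<2m$ be coprime. A germ $\sum c_{ij}u^iv^j=0$ has type
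$T_{m,l}$ and tangent $v=0$ if and only if
$$c_{l0}c_{0m}\ne0\quad\text{and}\quad
c_{ij}=0\ \text{ whenever }\ mi+lj<ml .$$
Both conditions say that the germ is a single branch $u=t^m$,
$v=ct^l+\dots$ with $c\neq0$. (Since $l<2m$, no multiple of $m$ can precede
$l$ among the exponents of $v$.) One has $\delta(T_{m,l})=(m-1)(l-1)/2$.
\item[(c)] A germ $u^2=\varphi(v)$ has type $A_r$ if and only if $\varphi$
vanishes to order exactly $r+1$. One has
$\delta(A_r)=\left[\frac{r+1}2\right]$.
\end{itemize}

\section{Strictly rigid curves of arbitrary genus}

Let $\sqrt s$ be the branch of the square root near $s=1$ with $\sqrt1=1$,
and let
$$P_n(s)=\sum_{k=0}^n\binom{1/2}{k}(s-1)^k$$
be its $n$-th Taylor polynomial at that point.

\begin{thm}\label{genus}
Let $n\ge2$. Then
$V\left(2n;\left[\frac n2\right]-1;A_n+2T_{n,2n-1}\right)$ is the
$\Aut(\PP^2)$-orbit of the curve $C_n$ with affine equation
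$$x+y=2P_n(xy).$$
In particular, this family is non-empty and strictly rigid.
\end{thm}

\noindent{\bf Proof.} We begin with the two cusps. The following normal
form is used in \cite{KS}; we include its verification.

\begin{lem}\label{form}
A curve of degree $2n$ with two points of type $T_{n,2n-1}$ is given in
suitable affine coordinates by
\begin{equation}\label{e1}
ax+by=2P(xy),\qquad ab\ne0,\quad\deg P=n .
\end{equation}
Conversely, every curve \eqref{e1} is reduced and irreducible, and it has
exactly two points at infinity, both of type $T_{n,2n-1}$.
\end{lem}

\noindent{\bf Proof.} The two points $p,q$ have multiplicity $n$, so by
B\'ezout's theorem the line $pq$ is tangent at neither. Choose coordinates
$(x:y:z)$ in which $p=(1:0:0)$ and $q=(0:1:0)$, with tangents $y=0$ and
$x=0$ respectively.

Apply (b) at $p$ with $(u,v)=(z,y)$. In affine terms, it requires that the
monomials $x$ and $x^ny^n$ occur in the equation, and that each monomial
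$x^iy^j$ that occurs satisfy
$$n(2n-i-j)+(2n-1)j\ge n(2n-1),\qquad\text{that is,}\qquad
n(i-j)+j\le n .$$
For $i+j\le2n$, this holds exactly when $i\le j$ or $(i,j)=(1,0)$. The
condition at $q$ is symmetric, and the two together are equivalent to
\eqref{e1}.

A curve \eqref{e1} meets the line at infinity only at $p$ and $q$, where
its germs are reduced and irreducible. So each component contains one of
these germs and has multiplicity one. Intersecting with the tangent of the
germ, we see that each component has degree at least $2n-1>n$. Hence there
is only one. \proofend

Now we turn to the third point. An affine singular point of \eqref{e1}
satisfies
\begin{equation}\label{e2}
a=2yP'(xy),\qquad b=2xP'(xy).
\end{equation}
Near $(1,1)$, the functions $u=\sqrt x-\sqrt y$ and $s=xy$ are local
coordinates, and
$$x+y-2P(xy)=u^2-2\bigl(P(s)-\sqrt s\,\bigr).$$
By (c), therefore,
\begin{itemize}
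\item[$(*)$] {\it the curve $x+y=2P(xy)$ has a point of type $A_n$ at
$(1,1)$ if and only if $P(s)-\sqrt s$ vanishes to order exactly $n+1$ at
$s=1$.}
\end{itemize}

{\it Uniqueness.} Write a curve of the family in the form \eqref{e1}. Its
third singular point is affine, and by \eqref{e2} both its coordinates are
non-zero. Rescale $x$ and $y$ so that it becomes $(1,1)$. This preserves the
form \eqref{e1}, and now \eqref{e2} gives $a=b$. Dividing the equation by
$a$, we get $a=b=1$. Since $\deg P=n$, it follows from $(*)$ that $P=P_n$.

\smallskip
{\it Existence.} No coefficient $\binom{1/2}{k}$ is zero. So $\deg P_n=n$,
and $P_n(s)-\sqrt s$ vanishes to order exactly $n+1$ at $s=1$. By Lemma
\ref{form} and $(*)$, the curve $C_n$ is irreducible and has the three
required singular points.

To see that it has no others, consider the polynomial
$$Q(s)=P_n(s)-2sP_n'(s).$$
It has degree $n$, since $1-2n\ne0$. It vanishes to order at least $n$ at
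$s=1$, since the operator $f\mapsto f-2sf'$ annihilates $\sqrt s$ and lowers
the order of $P_n-\sqrt s$ by at most one. Thus $1$ is the only root of $Q$.
Let $(x,y)$ be an affine singular point of $C_n$. By \eqref{e2} we have
$x=y$ and $2xP_n'(x^2)=1$, and the equation of $C_n$ gives $P_n(x^2)=x$.
Hence $Q(x^2)=x-x=0$. So $x^2=1$ and $y=x=P_n(1)=1$.

Finally, the genus of $C_n$ is
$$(2n-1)(n-1)-2(n-1)^2-\left[\frac{n+1}2\right]
=\left[\frac n2\right]-1 .$$
\proofend

\begin{rem}{\rm
Genus $g$ is attained for $n=2g+2$ and $n=2g+3$. For example, $C_4$ is the
octic of genus one
$$64(x+y)=35+140xy-70x^2y^2+28x^3y^3-5x^4y^4 .$$
In \cite{KS} the constant term of \eqref{e1} is normalized to $1$, which
presupposes that the two cuspidal tangents meet outside the curve. The proof
above does not need this assumption.}
\end{rem}

\section{Strictly rigid curves with rational components}

In \cite{KS}, the two parts of the next theorem are proved by a joint
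induction that alternates duality with quadratic transformations. Both can
be read off from a parametrization. The curves that appear are the classical
Lam\'e curves $x^{1/m}+y^{1/m}+z^{1/m}=0$; for $m>0$, see also \cite{Ok}.

\begin{thm}\label{rational}
For $n\ge2$, each of the following sets is a single $\Aut(\PP^2)$-orbit:
\begin{itemize}
\item[\rm(i)] the irreducible rational curves $C$ of degree $2n$ having
three points of type $T_{n,n+1}$;
\item[\rm(ii)] the unions of an irreducible rational curve $C$ of degree $n$
and three lines $L_1,L_2,L_3$ such that each $C\cap L_i$ contains a point of
type $A_{2n-1}$ of the union.
\end{itemize}
In both cases all other singular points are ordinary.
\end{thm}

\noindent{\bf Proof.} Let $\Lambda\subset\PP^2$ be the line $u+v+w=0$. Put
$m=-n$ in case (i) and $m=n$ in case (ii), and consider the morphism
$$f:\Lambda\to\PP^2,\qquad (u:v:w)\mapsto(u^m:v^m:w^m).$$

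{\it Uniqueness.} In both cases the three given points are distinct, and $C$
has one branch at each. Identify the normalization of $C$ with $\Lambda$ so
that their preimages are the zeros of $u,v,w$.

In case (i), B\'ezout's theorem shows that the three points form a triangle,
and that each side meets $C$ only at two vertices, with multiplicity $n$ at
each. So the equations of the sides, suitably scaled, pull back to
$(vw)^n,(uw)^n,(uv)^n$. In case (ii), each $L_i$ has contact of order $n$
with $C$, so the equations of the lines, suitably scaled, pull back to
$u^n,v^n,w^n$. These forms are linearly independent on $\Lambda$ for
$n\ge2$, so the lines again form a triangle. In either case, taking the
three equations as coordinates gives $C=f(\Lambda)$.

\smallskip
{\it Existence.} The $m$-th power map of the torus is a local isomorphism,
so $f$ is an immersion where $uvw\ne0$. Since $u+v+w=du+dv+dw=0$, the
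tangent to the corresponding branch is
$$u^{1-m}x+v^{1-m}y+w^{1-m}z=0 .$$
Multiplying the coefficients of this line by the respective coordinates of
the point $(u^m:v^m:w^m)$, we recover $(u:v:w)$. Hence distinct parameters
with the same image give distinct tangents. It follows that $f$ is
birational onto its image, which therefore has degree $2n$ in case (i) and
$n$ in case (ii), and that all singular points with $xyz\ne0$ are ordinary.

The other three points of $\Lambda$ go to three distinct points with
$xyz=0$. By symmetry, it suffices to examine $f(t:1:-1-t)$ near $t=0$. In
case (i) it equals
$$\bigl(1:t^n:(-1)^n(t^n-nt^{n+1}+\dots)\bigr),$$
a branch of type $T_{n,n+1}$. In case (ii) it equals $(t^n:1:(-1-t)^n)$, a
smooth branch having contact of order $n$ with the line $x=0$ at a point
that is not a vertex of the coordinate triangle. So the union of
$f(\Lambda)$ with the triangle has three points of type $A_{2n-1}$, and
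nodes at the vertices. \proofend

\section{$k$-Rigid families with $k$ components}

The idea of marking two roots of unity of odd order by two lines comes from
\cite{KS}. There it is applied to the dual of the Fermat curve and needs a
separate rigidity theorem \cite[Theorem~6]{KS}. We apply it to the curve
$y=x^n$ instead. For other disconnected equisingular families built from
roots of unity, see \cite{ACM}.

\begin{thm}\label{many}
For every $k\ge1$, there is a $k$-rigid equisingular family of curves of
degree $2k+6$ that has exactly $k$ irreducible components.
\end{thm}

\noindent{\bf Proof.} Put $n=2k+1$. For $\zeta^n=1$, $\zeta\ne1$, let
$D_\zeta$ be the union of the curve $B:y=x^n$, the line at infinity $L_1$,
and the lines
$$L_2:\ y=0,\qquad L_3:\ y=1,\qquad L_4:\ x=1,\qquad L_5:\ x=\zeta .$$
The singular points of $D_\zeta$ are:
\begin{itemize}
\item the point $p=(0:1:0)$, where $B$ has a cusp $T_{n-1,n}$ with tangent
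$L_1$, and through which $L_4$ and $L_5$ also pass;
\item the point $o=B\cap L_2$, of type $A_{2n-1}$;
\item the ordinary triple points $L_1\cap L_2\cap L_3$,
$B\cap L_3\cap L_4$ and $B\cap L_3\cap L_5$;
\item nodes at $L_2\cap L_4$, $L_2\cap L_5$ and the other $n-2$ points of
$B\cap L_3$.
\end{itemize}
By (a), all the curves $D_\zeta$ lie in one equisingular family $V$.

Let $D\in V$, with components and singular points named in the same way. The
singular branch at $p$ belongs to $B$, and its tangent is one of
$L_1,L_4,L_5$. This tangent meets $B$ nowhere else, so it is $L_1$. Choose
coordinates with $p=(0:1:0)$, $L_1\cap L_2=(1:0:0)$ and $o=(0:0:1)$. The
tangent cone of $B$ at $p$ is $z^{n-1}=0$, so $B$ is the graph $y=R(x)$ of a
polynomial of degree $n$. The contact with $L_2$ at $o$ gives $R=cx^n$. The
line $L_3$ is horizontal, and $L_4,L_5$ are vertical. The affine point
$B\cap L_3\cap L_4$ differs from $o$, so we can rescale $x$ and $y$ to make
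it $(1,1)$. Then $D=D_\zeta$ for some $\zeta$.

A projective transformation taking $D_\zeta$ to $D_\eta$ preserves $B$, the
points $p$ and $o$, and the tangents $L_1,L_2$ at these points. So it has
the form $(x,y)\mapsto(\lambda x,\lambda^ny)$. Such a map takes $D_\zeta$ to
$D_\eta$ if and only if $\lambda^n=1$ and
$\{\lambda,\lambda\zeta\}=\{1,\eta\}$, and such a $\lambda$ exists exactly
when $\eta=\zeta^{\pm1}$. Hence $V$ consists of $(n-1)/2=k$ orbits. The
stabilizers are finite, so each orbit is irreducible of dimension $8$, and
none lies in the closure of another. The orbits are thus the irreducible
components of $V$. \proofend

\begin{thebibliography}{9}

\bibitem{ACM} E. Artal Bartolo, J. I. Cogolludo-Agust\'{\i}n, and
J. Mart\'{\i}n-Morales. {\it Triangular curves and cyclotomic Zariski
tuples}. arXiv:1904.09305 (2019).

\bibitem{FZ} H. Flenner and M. Zaidenberg. On a class of rational cuspidal
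plane curves. {\it Manuscripta Math.} {\bf 89} (1996), 439--459;
arXiv:alg-geom/9507004.

\bibitem{KS} Vik. S. Kulikov and E. Shustin. On rigid plane curves.
{\it Eur. J. Math.} {\bf 2} (2016), no. 1, 208--226; arXiv:1501.03777.

\bibitem{Ok} M. Oka. On Fermat curves and maximal nodal curves.
{\it Michigan Math. J.} {\bf 53} (2005), 459--477.

\bibitem{SST} F. Sakai, M. Saleem, and K. Tono. {\it Hyperelliptic plane
curves of type $(d,d-2)$}. arXiv:0801.0339 (2008).

\bibitem{Wa} C. T. C. Wall. {\it Singular points of plane curves}. London
Math. Soc. Student Texts, vol. 63, Cambridge University Press, 2004.

\end{thebibliography}
\end{document}
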